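\documentclass[twocolumn,amsmath,amssymb,prl,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,bm}
\usepackage[colorlinks,urlcolor=black,citecolor=blue,linkcolor=black]{hyperref}

\begin{document}

\title{Superfluid fraction and circulation quantum of Fermi superfluids\\ by two-sound Sagnac interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sound travelling around a superfluid ring is Doppler shifted by a persistent current. Phonon interferometry has recently used this effect to measure the angular momentum and the superfluid fraction of a strongly interacting Fermi gas, by identifying the shift of first sound with the mean flow velocity~\cite{Frometa}. That identification neglects thermal expansion, and it yields only the product of the superfluid fraction and the circulation quantum. Here, we remove both restrictions. We work in Landau's two-fluid hydrodynamics, to first order in the flow and to all orders in the thermal expansion. For the unitary gas we derive an identity that gives the superfluid fraction in closed form from the Doppler shifts and spectral weights of the two sounds, with no need for the equation of state or the temperature. The error of the single-sound relation scales as the square root of the second-sound weight. In a uniform gas at low temperature, that relation overestimates the normal fraction by a factor $11/3$. When the amplitudes of all four sound lines are included, the superfluid fraction and the circulation quantum are determined separately. Away from unitarity the identity becomes a differential equation along an adiabatic interaction sweep, and we prove, under a condition that can be checked on the data, that its solution is unique and stable.
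\end{abstract}

\maketitle

A persistent current is characterized by two numbers. The circulation quantum $\kappa$ fixes the velocity of the superflow, and the superfluid fraction $f_s=1-f_n$ fixes how much of the fluid takes part in it. Sound has long been used to probe such currents, first in helium~\cite{Rudnick} and later in annular Bose--Einstein condensates~\cite{Marti,Kumar}. Fr\'ometa Fern\'andez \textit{et al.}~\cite{Frometa} have now brought this method to Fermi gases across the BEC--BCS crossover. In a thin ring of radius $\bar R$ with winding number $w$, the superfluid moves at $v_s=w\kappa/2\pi\bar R$ while the normal component stays at rest. Their analysis connects the Doppler shift $\Delta_1$ of first sound to the angular momentum per particle $\ell_z$ through
\begin{equation}
\frac{\ell_z}{m\bar R}=f_sv_s\simeq\Delta_1 ,
\label{single}
\end{equation}
where $m$ is the atomic mass. They obtain $\kappa=h/2m$ where $f_s\simeq1$, and then use this value to obtain $f_s$ at higher temperature.

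Equation~\eqref{single} is Khalatnikov's result for a fluid without thermal expansion~\cite{Khalatnikov}. Its use for the Fermi gas rests on the small weight of second sound in the density response. Doppler shifts in a two-fluid system are known to be more complicated in general, as shown by Nepomnyashchy for helium~\cite{Nepomnyashchy} and by Zawi\'slak \textit{et al.} for supersolids~\cite{Zawislak}. The general expressions contain the equation of state and derivatives of the superfluid density, so they do not by themselves provide a measurement of $f_s$. The established alternative, based on the speed of second sound~\cite{Sidorenkov,Christodoulou,Li,Yan}, requires the entropy and the specific heat as input.

In this work, we show that for a Fermi gas with contact interactions all of these unknown quantities can be eliminated in favor of the density signal itself. We assume two-fluid hydrodynamics in a thin ring, with local equilibrium over each cross-section, and we keep terms of first order in the flow velocity. The thermal expansion and the coupling between the two sounds are arbitrary. All derivations are given in the Methods.

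We consider the protocol of Ref.~\cite{Frometa}, in which a weak potential proportional to $\cos\theta$ is suddenly removed. The density modulation then consists of four lines, $j=(i,\pm)$ with $i=1,2$:
\begin{equation}
\delta n=\sum_jA_j\cos(\theta-\omega_jt),\qquad \bar R\,\omega_{i\pm}=\Delta_i\pm c_i .
\label{signal}
\end{equation}
Here $c_1>c_2$ are the two sound speeds and $\Delta_{1,2}$ are their Doppler shifts. The share of each sound in the $f$-sum rule is
\begin{equation}
Z_i=\frac{\sum_\pm A_{i\pm}\omega_{i\pm}^2}{\sum_jA_j\omega_j^2},\qquad Z_1+Z_2=1 .
\label{weights}
\end{equation}
These weights need no amplitude calibration and can be measured without a current. It is convenient to introduce two angles,
\begin{equation}
Z_2=\sin^2\alpha,\qquad f_n=\sin^2\beta ,
\label{angles}
\end{equation}
with $0<\beta<\pi/2$ and $|\alpha|\le\pi/2$. The sign of $\alpha$ is that of the thermal expansion coefficient, which is positive at unitarity.

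Our central result concerns the combination
\begin{equation}
K=\frac{Z_1\Delta_1-Z_2\Delta_2}{v_s}.
\label{Kdef}
\end{equation}
Each shift depends on two derivatives of $f_s$, one with respect to the entropy per particle and one with respect to the density. The first derivative cancels in $K$. The second vanishes at unitarity, because adiabatic compression cannot change the superfluid fraction of a scale-invariant gas. The remaining thermodynamic coefficients are fixed by $Z_2$, and we find
\begin{align}
K&=(Z_1-Z_2)f_s-2\sqrt{Z_1Z_2f_sf_n}\nonumber\\
&=\cos\beta\,\cos(\beta+2\alpha).
\label{main}
\end{align}
Whenever the measured $K$ is positive, this has the unique solution
\begin{equation}
f_s=\cos^2\!\left[\tfrac12\arccos(2K-\cos2\alpha)-\alpha\right],
\label{inverse}
\end{equation}
which also gives $\ell_z=m\bar Rf_sv_s$. Equation~\eqref{single} is the special case $\alpha=0$. The result holds for hard-wall, harmonic or mixed transverse confinement, with $f_s$ the trap-averaged fraction $N_s/N$.

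To assess the single-sound relation, we use a second identity, $\Delta_1+\Delta_2=gv_s$. Here $g=(\partial\ln f_n/\partial\ln\sigma)_\rho$, where $\sigma$ is the entropy per unit mass and $\rho$ the mass density. Together with Eq.~\eqref{main} it gives
\begin{equation}
\frac{\Delta_1}{v_s}=f_s-2\sqrt{Z_1Z_2f_sf_n}+(g-2f_s)Z_2 .
\label{delta1}
\end{equation}
The leading correction is of order $\sqrt{Z_2}$, although the neglected mode has weight $Z_2$. The reason is that thermal expansion gives first sound a small counterflow, with amplitude of order $\sqrt{Z_2}$, and the stationary current couples to this amplitude linearly.

A weak second-sound line therefore does not ensure that Eq.~\eqref{single} is accurate. As an illustration, take $f_s=0.70$, $Z_2=0.01$, $g=1$, and the ratio $c_2/c_1=0.26$ quoted in Ref.~\cite{Frometa}. The squared amplitude of second sound is then only 2\% of that of first sound, yet Eq.~\eqref{delta1} gives $\Delta_1/v_s=0.605$, which is 14\% below $f_s$. The correction does not demand precise data on second sound. In this example a 10\% error in $Z_2$ changes the result of Eq.~\eqref{inverse} by about $0.005$, and any error in $\Delta_2$ is multiplied by $Z_2$.

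Nor does cooling necessarily remove the relative error in the thermal depletion. In a uniform unitary gas whose normal component consists of phonons, Eq.~\eqref{delta1} becomes
\begin{equation}
1-\frac{\Delta_1}{v_s}=\frac{11}{3}f_n\,[1+o(1)],\qquad T\to0 ,
\label{phonon}
\end{equation}
with the hydrodynamic limit taken first. The weight of second sound tends to zero, but Eq.~\eqref{single} overestimates $f_n$ by the factor $11/3$.

If only first sound is resolved, the leading correction can instead be evaluated from the entropy:
\begin{equation}
2\sqrt{Z_1Z_2f_sf_n}=\frac{4}{d}\,\frac{T\sigma}{c_1^2-c_2^2}\,f_s .
\label{entropy}
\end{equation}
Here $d$ is three plus the number of harmonically confined directions. The trap of Ref.~\cite{Frometa} has $d=4$, and at zero temperature $mc_1^2=\xi^{3/4}E_F/2$, with $E_F=k_BT_F$ the Fermi energy and $\xi\simeq0.38$~\cite{Ku}. Using this speed and $c_2/c_1=0.26$, we estimate the relative correction as $4.4\,(T/T_F)(S/Nk_B)$. At $T=0.1\,T_F$ this term lowers the apparent $f_s$ by about 4\% for each $0.1\,k_B$ of entropy per atom. It vanishes as $T\to0$, so it does not call into question the finding $\kappa=h/2m$.

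We next show that $\kappa$ need not be assumed. The sum rule of Zambelli and Stringari~\cite{Zambelli}, which Ref.~\cite{Frometa} applies to two lines, gives the mean velocity $v=\ell_z/m\bar R$ without approximation when all four are kept:
\begin{equation}
v=\frac{\bar R}{2}\,\frac{\sum_jA_j\omega_j^3}{\sum_jA_j\omega_j^2}.
\label{sumrule}
\end{equation}
This still measures only the product $f_s\kappa$. The same signal, however, defines a second velocity,
\begin{equation}
W=\frac{Z_2(\Delta_2-v)-Z_1(\Delta_1-v)}{2\sqrt{Z_1Z_2}},
\label{Wdef}
\end{equation}
and at unitarity $W=\sqrt{f_sf_n}\,v_s$. Since $v=f_sv_s$, we obtain
\begin{equation}
f_s=\frac{v^2}{v^2+W^2},\qquad
\kappa=\frac{2\pi\bar R}{w}\,\frac{v^2+W^2}{v}.
\label{separate}
\end{equation}
The first formula needs neither $\kappa$ nor the winding number. The second gives the circulation quantum at a temperature where $f_s$ is unknown and far from one. This measurement is harder than Eq.~\eqref{inverse}, because Eq.~\eqref{sumrule} depends on the small imbalances between $A_{i+}$ and $A_{i-}$. Scale invariance is essential to it: for a general superfluid, states with different $f_s$ and $v_s$ can produce the same four lines.

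Away from unitarity, $f_s$ depends on the density through $\nu=1/k_Fa$, where $k_F$ is the Fermi wave vector and $a$ the scattering length. An adiabatic compression then changes $f_s$ in the same way as an adiabatic change of $a$. Along an interaction sweep at constant entropy, Eq.~\eqref{main} is replaced by
\begin{equation}
K=\cos\beta\,\cos(\beta+2\alpha)-\frac{\sin2\alpha}{d}\,\nu\,\frac{\mathrm d\beta}{\mathrm d\nu}.
\label{ode}
\end{equation}
The coefficients $K(\nu)$ and $\alpha(\nu)$ are again measured quantities. No initial condition is needed, because the derivative drops out at $\nu=0$.

The precise statement is the following. Let the sweep cover a closed bounded interval containing $\nu=0$, on which
\begin{equation}
\alpha\ge0,\qquad \min K>\max Z_2 .
\label{condition}
\end{equation}
The first condition holds at unitarity and persists as long as neither weight vanishes, so both conditions can be checked on the data. Then the physical $\beta(\nu)$ is the only continuously differentiable solution of Eq.~\eqref{ode} with values in $(0,\pi/2)$. Moreover, let $\tilde\beta$ be any continuously differentiable function, with $0<\tilde\beta<\pi/2-\alpha$, that satisfies Eq.~\eqref{ode} up to an error of at most $\varepsilon$. Then
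\begin{equation}
\max\big|f_s-\cos^2\tilde\beta\big|\le\frac{2\varepsilon}{\min\sin(2\alpha+2\tilde\beta)} .
\label{stability}
\end{equation}
Errors thus do not accumulate along the sweep. The superfluid fraction can be reconstructed on both sides of the resonance without a finite-temperature equation of state.

These results are theoretical, and we have not reanalyzed the data of Ref.~\cite{Frometa}, in which second sound was not resolved. Second sound has been detected in the density of Fermi gases at and around unitarity~\cite{Sidorenkov,Li,Hoffmann}, and it is predicted to be visible under vertical harmonic confinement~\cite{Hu2014}. Weak damping alters our formulas only at second order. They do not apply if the normal component is collisionless or clamped to the walls, and they neglect the curvature of the channel, as does Eq.~\eqref{single}. The transport coefficients recently computed on the BCS side~\cite{Taillat} should help to locate the hydrodynamic window there. Two-dimensional Bose gases, which are approximately scale invariant and show both sounds in the density~\cite{Christodoulou}, offer a further setting in which to test Eq.~\eqref{separate}.

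\section*{Data availability}
No experimental or numerical data were generated for this work.

\begin{thebibliography}{99}
\bibitem{Frometa} M.~Fr\'ometa Fern\'andez, D.~Hern\'andez-Rajkov, G.~Del Pace, N.~Grani, M.~Inguscio, F.~Scazza, S.~Stringari, and G.~Roati, Nat. Phys. (2026), doi:10.1038/s41567-026-03349-6. Our comparisons refer to the preprint, arXiv:2511.02664.
\bibitem{Rudnick} I.~Rudnick, H.~Kojima, W.~Veith, and R.~S.~Kagiwada, Phys. Rev. Lett. \textbf{23}, 1220 (1969).
\bibitem{Marti} G.~E.~Marti, R.~Olf, and D.~M.~Stamper-Kurn, Phys. Rev. A \textbf{91}, 013602 (2015).
\bibitem{Kumar} A.~Kumar \textit{et al.}, New J. Phys. \textbf{18}, 025001 (2016).
\bibitem{Khalatnikov} I.~M.~Khalatnikov, Sov. Phys. JETP \textbf{3}, 649 (1956).
\bibitem{Nepomnyashchy} Y.~A.~Nepomnyashchy, Phys. Rev. B \textbf{47}, 905 (1993).
\bibitem{Zawislak} T.~Zawi\'slak, M.~\v{S}indik, S.~Stringari, and A.~Recati, Anomalous Doppler effect in superfluid and supersolid atomic gases, arXiv:2408.16489.
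\bibitem{Sidorenkov} L.~A.~Sidorenkov \textit{et al.}, Nature \textbf{498}, 78 (2013).
\bibitem{Christodoulou} P.~Christodoulou \textit{et al.}, Nature \textbf{594}, 191 (2021).
\bibitem{Li} X.~Li \textit{et al.}, Science \textbf{375}, 528 (2022).
\bibitem{Yan} Z.~Yan \textit{et al.}, Science \textbf{383}, 629 (2024).
\bibitem{Ku} M.~J.~H.~Ku, A.~T.~Sommer, L.~W.~Cheuk, and M.~W.~Zwierlein, Science \textbf{335}, 563 (2012).
\bibitem{Zambelli} F.~Zambelli and S.~Stringari, Phys. Rev. Lett. \textbf{81}, 1754 (1998).
\bibitem{Hoffmann} D.~K.~Hoffmann \textit{et al.}, Nat. Commun. \textbf{12}, 7074 (2021).
\bibitem{Hu2014} H.~Hu, P.~Dyke, C.~J.~Vale, and X.-J.~Liu, First and second sound of a unitary Fermi gas in highly oblate harmonic traps, arXiv:1410.1340.
\bibitem{Taillat} P.-L.~Taillat and H.~Kurkjian, Two-fluid hydrodynamics with fermionic quasiparticles in a superfluid Fermi gas, arXiv:2612.30425.
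\bibitem{LL} L.~D.~Landau and E.~M.~Lifshitz, \textit{Fluid Mechanics}, 2nd ed. (Pergamon, 1987), \S139.
\bibitem{Bertaina} G.~Bertaina, L.~Pitaevskii, and S.~Stringari, Phys. Rev. Lett. \textbf{105}, 150402 (2010).
\bibitem{Hu2010} H.~Hu, E.~Taylor, X.-J.~Liu, S.~Stringari, and A.~Griffin, New J. Phys. \textbf{12}, 043040 (2010).
\bibitem{Ho} T.-L.~Ho, Phys. Rev. Lett. \textbf{92}, 090402 (2004).
\bibitem{LP} E.~M.~Lifshitz and L.~P.~Pitaevskii, \textit{Statistical Physics, Part 2} (Pergamon, 1980), \S\S22--23.
\end{thebibliography}

\clearpage
\section*{Methods}

\subsection*{Two-fluid description of the ring}

Let $x=\bar R\theta$, and let $U$ be the external potential per unit mass. Landau's equations are~\cite{LL}
\begin{subequations}\label{landau}
\begin{align}
\partial_t\rho+\partial_x(\rho v)&=0,\label{La}\\
\partial_t(\rho v)+\partial_x(p+\rho_sv_s^2+\rho_nv_n^2)&=-\rho\,\partial_xU,\label{Lb}\\
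\partial_t(\rho\sigma)+\partial_x(\rho\sigma v_n)&=0,\label{Lc}\\
\partial_tv_s+\partial_x(\mu+v_s^2/2)&=-\partial_xU,\label{Ld}
\end{align}
\end{subequations}
where $\rho_{s,n}=f_{s,n}\rho$ and $v=f_sv_s+f_nv_n$. The pressure and the chemical potential per unit mass obey
\begin{equation}
\mathrm dp=\rho\,\mathrm d\mu+\rho\sigma\,\mathrm dT+\tfrac12\rho_n\,\mathrm d(v_s-v_n)^2 .
\label{gibbs}
\end{equation}

We assume that the normal component slides freely along the channel and that the viscous and thermal penetration depths exceed its transverse size. Then $T$, $v_n$, $v_s$ and the chemical potential (including the trap potential) are uniform over a cross-section~\cite{Bertaina,Hu2014}. Equations~\eqref{La}--\eqref{Lc} and \eqref{gibbs} are linear in $p$, $\rho_s$, $\rho_n$ and $\rho\sigma$. They keep their form when these quantities are integrated over the section, which we do from now on. We assume a stable state with $0<f_s<1$, $c_1>c_2>0$ and smooth thermodynamic functions.

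Define
\begin{equation}
q=v_s-v,\qquad y=v-v_n,\qquad r=f_s/f_n ,
\end{equation}
so that $q=f_n(v_s-v_n)$ and $y=rq$. The momentum flux is $p+\rho v^2+\rho qy$, and Eq.~\eqref{gibbs} reads
\begin{equation}
\mathrm d\mu=\mathrm dp/\rho-\sigma\,\mathrm dT-q\,\mathrm d(q+y).
\label{dmu}
\end{equation}
The function $e=\mu-p/\rho+T\sigma+q^2/2+qy$ therefore satisfies $\mathrm de=p\,\mathrm d\rho/\rho^2+T\,\mathrm d\sigma+y\,\mathrm dq$. Hence $e=e_0(\rho,\sigma)+rq^2/2+O(q^4)$, and to this order
\begin{equation}
p=p_0+\tfrac12\rho\lambda_\rho rq^2,\qquad
T=T_0+\frac{\lambda_\sigma rq^2}{2\sigma},
\label{pT}
\end{equation}
with
\begin{equation}
\lambda_\rho=\Big(\frac{\partial\ln r}{\partial\ln\rho}\Big)_\sigma,\qquad
\lambda_\sigma=\Big(\frac{\partial\ln r}{\partial\ln\sigma}\Big)_\rho .
\end{equation}
The equation of state at rest enters through $c_s^2=(\partial p_0/\partial\rho)_\sigma$ and
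\begin{equation}
B=\sigma\rho\Big(\frac{\partial T_0}{\partial\rho}\Big)_\sigma,\qquad
C=\sigma^2\Big(\frac{\partial T_0}{\partial\sigma}\Big)_\rho .
\end{equation}
A Maxwell relation gives $B=(\sigma/\rho)(\partial p_0/\partial\sigma)_\rho$. The coefficient $B$ has the sign of the thermal expansion, and stability requires $C>0$ and $c_s^2C>B^2$.

\subsection*{Density response with counterflow}

The linearization below is of the same kind as in Refs.~\cite{Khalatnikov,Nepomnyashchy,Zawislak}. We give it in full because the later cancellations depend on every coefficient.

We work in the frame where the background has $v=0$. Perturbations are proportional to $e^{ik(x-ct)}$, so the phase velocity in the laboratory is $u=v+c$. Put $\eta=\delta\rho/\rho$ and $\zeta=\delta\sigma/\sigma$. To first order in the background values of $q$ and $y$,
\begin{subequations}\label{variations}
\begin{align}
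\delta p/\rho&=c_s^2\eta+B\zeta+\lambda_\rho y\,\delta q,\\
\sigma\,\delta T&=B\eta+C\zeta+\lambda_\sigma y\,\delta q,\\
\delta y&=r\,\delta q+y(\lambda_\rho\eta+\lambda_\sigma\zeta).
\end{align}
\end{subequations}
Equation~\eqref{La} gives $\delta v=c\eta$. With Eq.~\eqref{dmu}, the other three equations become
\begin{subequations}
\begin{align}
c\,\delta v&=\delta p/\rho+2y\,\delta q+U,\label{l1}\\
0&=c\zeta+\delta y+y(\eta+\zeta),\label{l2}\\
c(\delta v+\delta q)&=\delta p/\rho-\sigma\delta T+q(\delta v-\delta y)+U .\label{l3}
\end{align}
\end{subequations}
We subtract Eq.~\eqref{l1} from Eq.~\eqref{l3}, use $q\,\delta y=y\,\delta q$ at this order, and insert Eqs.~\eqref{variations}:
\begin{subequations}\label{system}
\begin{align}
(c^2-c_s^2)\eta-B\zeta-(2+\lambda_\rho)y\,\delta q&=U,\label{s1}\\
(1+\lambda_\rho)y\eta+[c+(1+\lambda_\sigma)y]\zeta+r\,\delta q&=0,\\
(B-qc)\eta+C\zeta+[c+(3+\lambda_\sigma)y]\delta q&=0 .
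\end{align}
\end{subequations}
The last two equations have the determinant
\begin{equation}
Q(c)=c^2+2(2+\lambda_\sigma)yc-rC ,
\label{Q}
\end{equation}
and they give $Q\zeta=[rB-(2+\lambda_\rho)yc]\eta$ and $Q\,\delta q=[-B+O(y)]\eta$. Substitution into Eq.~\eqref{s1} yields the response
\begin{align}
\eta&=U\,Q(c)/F(c),\label{response}\\
F(c)&=(c^2-c_s^2)Q(c)-rB^2+2(2+\lambda_\rho)Byc .\label{F}
\end{align}

\subsection*{Doppler shifts of the two sounds}

At $y=0$, Eq.~\eqref{response} is the usual two-sound response $\eta/U=\sum_iZ_i/(c^2-c_i^2)$~\cite{Hu2010}. The speeds satisfy
\begin{equation}
(c_i^2-c_s^2)(c_i^2-rC)=rB^2,\quad c_1^2+c_2^2=c_s^2+rC .
\end{equation}
With $G=c_1^2-c_2^2$, the weights are
\begin{equation}
Z_1=\frac{c_1^2-rC}{G}=\frac{c_s^2-c_2^2}{G},\qquad
Z_2=\frac{c_1^2-c_s^2}{G}.
\end{equation}
It follows that $Z_1Z_2=rB^2/G^2$. Since $r=\cot^2\beta$, this is
\begin{equation}
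B/G=\sin\alpha\cos\alpha\tan\beta .
\label{BG}
\end{equation}

For $y\neq0$, Eq.~\eqref{F} can be written as
\begin{align}
F={}&(c^2-c_1^2)(c^2-c_2^2)\nonumber\\
&+2yc\left[(2+\lambda_\sigma)(c^2-c_s^2)+(2+\lambda_\rho)B\right].
\end{align}
The derivative of the first line is $2cG$ at $c=\pm c_1$ and $-2cG$ at $c=\pm c_2$. The two roots of each sound therefore move by the same amount,
\begin{equation}
\Delta_1-v=-X-Z_2Y,\qquad \Delta_2-v=X-Z_1Y ,
\label{shifts}
\end{equation}
where $X=(2+\lambda_\rho)By/G$ and $Y=(2+\lambda_\sigma)y$.

Let $\beta_\rho=(\partial\beta/\partial\ln\rho)_\sigma$. Then $\lambda_\rho=-2\beta_\rho/(\sin\beta\cos\beta)$ and $\lambda_\sigma=-g/f_s$, while $y=(v_s-v_n)\cos^2\beta$. Eliminating $Y$ from Eq.~\eqref{shifts} and using Eq.~\eqref{BG}, we obtain
\begin{align}
&Z_2(\Delta_2-v)-Z_1(\Delta_1-v)=X\nonumber\\
&\qquad=(v_s-v_n)\sin2\alpha\,(\sin\beta\cos\beta-\beta_\rho).
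\label{identity}
\end{align}
Eliminating $X$ instead gives
\begin{equation}
\Delta_1+\Delta_2=2v_n+g\,(v_s-v_n).
\label{trace}
\end{equation}
Both identities hold for any superfluid obeying Eqs.~\eqref{landau}. For $v_n=0$ we have $v=v_s\cos^2\beta$. With $Z_1-Z_2=\cos2\alpha$, Eq.~\eqref{identity} then becomes
\begin{equation}
K=\cos\beta\cos(\beta+2\alpha)+\beta_\rho\sin2\alpha .
\label{Kgeneral}
\end{equation}
Reflection symmetry makes $\Delta_i$ odd and $Z_i$ even under reversal of the flow. The relative corrections to these formulas are therefore of second order in the flow velocity.

\subsection*{Consequences of scale invariance}

For zero-range interactions, $a$ is the only interaction length~\cite{Ho}. Consider the rescaling
\begin{equation}
(\mu,T)\to s^2(\mu,T),\quad
(v_s-v_n,a^{-1})\to s\,(v_s-v_n,a^{-1}).
\end{equation}
By dimensional analysis, it multiplies the pressure of the uniform gas by $s^5$. In the local density approximation, integration over a harmonically confined direction adds one power of $s$, and integration between hard walls adds none. The integrated pressure thus scales as $s^{d+2}$. By Eq.~\eqref{gibbs}, the quantities $\rho$, $\rho\sigma$ and $\rho_n$ all scale as $s^d$.

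Consequently $\sigma$ and $f_s$ are invariant. At vanishing flow, $\beta$ is a function of $\sigma$ and $\nu=1/k_Fa$ alone, with $k_F\propto\rho^{1/d}$, and so
\begin{equation}
\beta_\rho=-\frac{\nu}{d}\Big(\frac{\partial\beta}{\partial\nu}\Big)_\sigma .
\end{equation}
Inserting this in Eq.~\eqref{Kgeneral} proves Eq.~\eqref{ode}, and setting $\nu=0$ proves Eq.~\eqref{main}. At $\nu=0$ the same scaling gives $T\propto\rho^{2/d}$ at fixed $\sigma$. Hence $B=2T\sigma/d>0$, so that $0<\alpha<\pi/2$, and Eq.~\eqref{BG} gives Eq.~\eqref{entropy}.

To invert Eq.~\eqref{main}, we write it as $2K=\cos2\alpha+\cos(2\alpha+2\beta)$. If $K>0$, then $\cos(\beta+2\alpha)>0$. As $0<\beta+2\alpha<3\pi/2$, this forces $\beta+2\alpha<\pi/2$. Therefore $0<2\alpha+2\beta<\pi$, and Eq.~\eqref{inverse} follows. Equation~\eqref{delta1} follows from Eq.~\eqref{trace} and $\Delta_1=Kv_s+Z_2(\Delta_1+\Delta_2)$.

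\subsection*{Quench signal and sum rules}

In the laboratory frame, the vector $\psi=(\eta,\zeta,\delta v,\delta q)$ obeys $\partial_t\psi+M\partial_x\psi=-\mathbf e\,\partial_xU$, where $\mathbf e=(0,0,1,0)$. The real matrix $M$ has the four simple eigenvalues $u_j=\Delta_i\pm c_i$. The response is the first component of $(u-M)^{-1}\mathbf e$, which we write as
\begin{equation}
\frac{Q(u-v)}{F(u-v)}=\sum_j\frac{b_j}{u-u_j}.
\end{equation}
Since $Q/F=c^{-2}+O(c^{-4})$, expansion at large $u$ gives
\begin{equation}
\sum_jb_j=0,\quad\sum_jb_ju_j=1,\quad\sum_jb_ju_j^2=2v .
\label{moments}
\end{equation}
At zero flow $b_{i\pm}=\pm Z_i/2c_i$.

Before the quench the state is stationary, $\psi=-M^{-1}\mathbf e\,U$. For $v_n=0$ this is thermal equilibrium in the static potential: Eq.~\eqref{Lc} gives $\delta v_n=0$, and Eqs.~\eqref{Lb}, \eqref{Ld} and \eqref{gibbs} then give $\delta T=0$. After the quench $\psi$ evolves with $e^{-ikMt}$, where $k=1/\bar R$, so
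\begin{equation}
\eta(t)=-U\sum_j\frac{b_j}{u_j}\,e^{-iku_jt}.
\end{equation}
This is Eq.~\eqref{signal} with $A_j\propto b_j/u_j$. Equations~\eqref{weights} and \eqref{sumrule} now follow from Eq.~\eqref{moments}.

At unitarity, Eq.~\eqref{identity} states that $W=\sqrt{f_sf_n}\,(v_s-v_n)$, which implies
\begin{equation}
W^2=(v_s-v)(v-v_n).
\end{equation}
Setting $v_n=0$ proves Eq.~\eqref{separate}.

The moments also show what the single-sound argument omits. To first order, Eq.~\eqref{moments} gives
\begin{equation}
v=Z_1\Delta_1+Z_2\Delta_2+\tfrac12G\,(b_{1+}+b_{1-}).
\end{equation}
A response with two poles has $b_{1+}+b_{1-}=0$. By Eq.~\eqref{shifts}, the last term is in fact $(Z_1-Z_2)X+2Z_1Z_2Y$, which is of order $\sqrt{Z_2}$.

\subsection*{Reconstruction across the BEC--BCS crossover}

Let $I$ be the interval of the sweep, and let a prime denote $\mathrm d/\mathrm d\nu$. We use the following fact twice. If a continuously differentiable function $\phi$ attains its maximum on $I$ at $\nu_*$, then
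\begin{equation}
\nu_*\phi'(\nu_*)\ge0 .
\label{maxprinciple}
\end{equation}
Indeed, $\phi'=0$ at an interior maximum. Because $0\in I$, both factors are nonnegative at the right endpoint and nonpositive at the left one.

Define $\Phi(\beta)=\cos\beta\cos(\beta+2\alpha)$. For $\alpha\ge0$ we have $\sin2\alpha\ge0$, and so
\begin{equation}
\Phi=\cos2\alpha\cos^2\beta-\sin2\alpha\sin\beta\cos\beta\le\cos^2\beta .
\end{equation}
Let $\beta$ be any solution of Eq.~\eqref{ode} with values in $(0,\pi/2)$. At its maximum, Eq.~\eqref{maxprinciple} gives $K\le\Phi\le\cos^2\beta$. By Eq.~\eqref{condition}, it follows that $\cos^2\beta\ge\min K>\sin^2\alpha$ on all of $I$. Every solution thus satisfies $\alpha+\beta<\pi/2$.

Now let $\tilde\beta$ be as in the main text. Put $\delta=\tilde\beta-\beta$, and let $E$ be $K$ minus the right-hand side of Eq.~\eqref{ode} evaluated on $\tilde\beta$, so that $|E|\le\varepsilon$. Subtracting the two equations gives
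\begin{equation}
E=\sin(2\alpha+\beta+\tilde\beta)\sin\delta+\frac{\sin2\alpha}{d}\,\nu\delta' .
\label{difference}
\end{equation}
Both $2\alpha+2\beta$ and $2\alpha+2\tilde\beta$ lie in $(0,\pi)$, where the sine is positive and concave. Hence
\begin{equation}
\sin(2\alpha+\beta+\tilde\beta)\ge\tfrac12\sin(2\alpha+2\tilde\beta)>0 .
\end{equation}
Suppose that $\delta$ is not identically zero. At the maximum of $\delta^2$, Eq.~\eqref{maxprinciple} gives $\nu\delta\delta'\ge0$, so the two terms in Eq.~\eqref{difference} cannot have opposite signs there. Since $|\delta|<\pi/2$, we conclude that
\begin{equation}
\max|\sin\delta|\le\frac{2\varepsilon}{\min\sin(2\alpha+2\tilde\beta)} .
\end{equation}
Finally, $|\cos^2\beta-\cos^2\tilde\beta|=|\sin(\beta+\tilde\beta)\sin\delta|\le|\sin\delta|$, which proves Eq.~\eqref{stability}. A second exact solution is an admissible $\tilde\beta$ with $\varepsilon=0$, which proves uniqueness.

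The bound covers errors in both measured functions. If $\tilde\beta$ solves Eq.~\eqref{ode} with data that are off by $\delta K$ and $\delta\alpha$, then $|E|\le|\delta K|+2|\delta\alpha|\,(1+|\nu\tilde\beta'|/d)$.

\subsection*{Why scale invariance is needed}

Take $v_n=0$, so that $y=v$. For any $\tau>0$, make the replacements
\begin{equation}
(r,\,B,\,C,\,2+\lambda_\rho)\to\Big(\frac{r}{\tau^2},\,\tau B,\,\tau^2C,\,\frac{2+\lambda_\rho}{\tau}\Big)
\end{equation}
at fixed $c_s$, $\lambda_\sigma$ and $v$. For a general fluid these quantities are independent Taylor coefficients of $e(\rho,\sigma,q)$, and the stability conditions are preserved. The polynomials $Q$ and $F$ are unchanged, and so is the whole density signal. Yet $f_s=r/(1+r)$ takes every value in $(0,1)$ as $\tau$ varies. Without information on $\lambda_\rho$ or on the equation of state, the first-order signal of a single state cannot separate $f_s$ from $v_s$.

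\subsection*{Effect of weak damping}

Viscosity, heat conduction and friction between the normal component and the trap add a term $D_0\partial_x^2\psi-\Gamma_0\psi$ to $\partial_t\psi$, with real matrices $D_0$ and $\Gamma_0$. The initial equilibrium state has no dissipative fluxes and is unchanged. In the later evolution, $M$ is replaced by $M-iL$, where $L=kD_0+\Gamma_0/k$.

The eigenvalues of $M$ are real and simple. The eigenvalues and spectral projectors of $M+zL$ are therefore analytic near $z=0$, with real Taylor coefficients. For small $L$ and $z=-i$, their first-order corrections are purely imaginary. Each line in Eq.~\eqref{signal} acquires a decay rate and a phase offset, which should be left free in a fit. The frequencies $\omega_j$ and the moduli $|A_j|$ change only at second order in the ratio of the relaxation rates to the line spacings.

\subsection*{Limiting cases}

For $B=0$ and $c_s^2>rC$, we have $Z_2=0$. Equation~\eqref{shifts} then gives $\Delta_1=f_sv_s+f_nv_n$, which is Khalatnikov's result~\cite{Khalatnikov}.

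A check at strong mixing is provided by two mutually noninteracting fluids, one of which carries all the entropy with a fixed amount per unit mass. Then $f_n\propto\sigma$, so $\beta_\rho=0$ and $g=1$. If the superfluid supports the faster sound, $Z_2=f_n$ and $B=-f_nG$, so $\alpha=-\beta$. For $v_n=0$, Eqs.~\eqref{trace} and \eqref{Kgeneral} give $\Delta_1=v_s$ and $\Delta_2=0$. Each sound is carried by its own fluid, as it must be.

For a uniform gas in the phonon regime, $\sigma\propto T^3$ at fixed density and $f_n=T\sigma/c_s^2$ to leading order~\cite{LP}. Hence $C=T\sigma/3$, $g=4/3$, $c_2^2\to c_s^2/3$ and $G\to2c_s^2/3$. At unitarity $B=2T\sigma/3$, so that $B/G\simeq f_n$ and $Z_2\simeq rB^2/G^2\simeq f_n$. Equation~\eqref{delta1} then gives
\begin{equation}
\frac{\Delta_1}{v_s}\simeq1-f_n-2f_n-\frac23f_n=1-\frac{11}{3}f_n ,
\end{equation}
which is Eq.~\eqref{phonon}. In the same limit the amplitude of second sound relative to first sound is $Z_2c_1^2/Z_1c_2^2\simeq3f_n$, which tends to zero.

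\end{document}
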